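\documentclass{amsart}

\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cor}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathbb{A}}
\renewcommand\P{\mathbb{P}}
\newcommand\dP{\check{\mathbb{P}}}
\renewcommand\O{\mathcal{O}}
\newcommand\kbar{\overline{k}}

\begin{document}

\title[Tangent lines and the Brauer-Manin obstruction on K3 surfaces]
      {Tangent lines to cubic curves and the Brauer-Manin obstruction
       on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

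\begin{abstract}
Van Luijk proved that a suitable diagonal plane cubic, with points
everywhere locally but none over a cyclic cubic extension, would give a K3
surface that violates the Hasse principle without an algebraic Brauer-Manin
obstruction. We give a short proof based on the tangent construction. It
computes no Brauer group, and it rules out the full Brauer-Manin obstruction
for the surface of every smooth plane cubic with points everywhere locally.
\end{abstract}

\maketitle

\section{Introduction}

A variety over a number field $k$ can have a point over every completion
$k_v$ and still have none over $k$. Such failures of the Hasse principle
already occur among plane cubics, the classical example being Selmer's curve
$3x^3+4y^3+5z^3=0$ over $\Q$.

Many of these failures are explained by the Brauer group. Let $Z$ be a
smooth, projective, geometrically integral variety over $k$, so that
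$Z(\A_k)=\prod_v Z(k_v)$. For a subset $B$ of $\Br Z$, put
$$
Z(\A_k)^B=\Big\{(y_v)\in Z(\A_k) \,:\,
   \sum_v \inv_v g(y_v)=0 \mbox{ for all } g\in B\Big\},
$$
where $\inv_v\colon \Br k_v\to\Q/\Z$ is the local invariant. By the
reciprocity law, the local invariants of an element of $\Br k$ add up to
zero, so this set contains $Z(k)$. When it is empty and $Z(\A_k)$ is not, $B$
is said to give a Brauer-Manin obstruction. The obstruction is called
algebraic if $B$ lies in $\Br_1 Z=\ker(\Br Z\to\Br Z_{\kbar})$. A general
reference is \cite{CTS}.

Skorobogatov \cite{skor} has conjectured that $\Br Z$ explains every failure
of the Hasse principle on a K3 surface $Z$. Van Luijk linked the question
behind this conjecture to one about curves. Following him, we call a point
{\em $k$-cubic} if it is defined over some cyclic extension of $k$ of degree
$3$. Recall that a K3 surface is called {\em singular} if its geometric
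Picard number is $20$.

\begin{theorem}[{van Luijk \cite[Thm.~1.1]{vL}}]\label{main}
Let $C\subset\P^2_k$ be a smooth curve $ax^3+by^3+cz^3=0$ over a number field
$k$. Assume that
\begin{enumerate}
\item $abc\notin k^{*3}$,
\item $C(k_v)\neq\emptyset$ for every place $v$ of $k$,
\item no point of $C$ is $k$-cubic.
\end{enumerate}
Then $C\times C$ has a quotient over $k$ whose minimal desingularization $Y$
is a singular K3 surface with $Y(\A_k)^{\Br_1Y}\neq\emptyset$ and
$Y(k)=\emptyset$.
\end{theorem}

The substantial assertion is that $Y(\A_k)^{\Br_1Y}$ is nonempty. In
\cite{vL} it is obtained by showing that $\Br_1Y$ consists of constants. This
takes an integral comparison of the transcendental lattices of $Y$ and
$C\times C$, explicit generators for $\Pic Y_{\kbar}$ with their intersection
numbers, and a computer calculation of Galois cohomology. For $k=\Q$, Navone
\cite{navone} showed that $\Br_1Y$ can be replaced by $\Br Y$. His proof takes
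van Luijk's calculation as input and goes on to determine the transcendental
Brauer group. These are the only earlier treatments known to us.

We avoid all of these computations by writing down an adelic point. The
diagonal of $C\times C$ gives a morphism $\delta\colon C\to Y$. For each place
$v$, take a point $P_v\in C(k_v)$ that is not a flex, and let $Q_v$ be the
point where the tangent at $P_v$ meets $C$ again. We will see that every
$\delta(Q_v)$ is rationally equivalent over $k_v$ to one and the same
zero-cycle defined over $k$. Reciprocity then puts $(\delta(Q_v))_v$ in
$Y(\A_k)^{\Br Y}$. This proves more than Theorem \ref{main} asks for.

\begin{theorem}\label{general}
Let $C$ be a smooth plane cubic over a number field $k$. There is a quotient
of $C\times C$ over $k$ whose minimal desingularization $Y$ is a K3 surface
with the following properties.
\begin{itemize}
\item[(a)] If $Y(k)\neq\emptyset$, then $C$ has a $k$-cubic point.
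\item[(b)] If $C(\A_k)\neq\emptyset$, then $Y(\A_k)^{\Br Y}\neq\emptyset$.
\item[(c)] If $C$ is diagonal, then $Y$ has geometric Picard number $20$.
\end{itemize}
\end{theorem}

In particular, condition (1) of Theorem \ref{main} can be dropped, and the
shape of the equation matters only for the Picard number.

The surface $Y$, its map to the dual plane, the fact that it is a K3 surface,
and statements (a) and (c) are all due to van Luijk \cite{vL}. We include
short direct proofs, so that no result of \cite{vL} or \cite{navone} is used.
Our contribution is (b), and its two ingredients have precedents. Huybrechts
\cite[\S7]{huy} observed that the ramification curve of a K3 double plane is a
constant cycle curve of order at most $2$, and relation (\ref{ramification})
below is that observation for $\delta(C)$. Creutz and Viray \cite{CV} showed,
by means of multiplication maps, that Brauer classes of order prime to the
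period give no obstruction on a torsor under an abelian variety. The tangent
construction is such a map, as it induces multiplication by $-2$ on the
Jacobian of $C$.

Section \ref{surface} constructs $Y$ and proves (a). Section \ref{cycles}
proves (b). In section \ref{diagonal} we prove (c) and deduce Theorem
\ref{main}. We close with two questions.

\section{The K3 surface of collinear triples}\label{surface}

Throughout, $C$ is a smooth plane cubic over a number field $k$. We fix an
algebraic closure $\kbar\subset\C$ and a primitive cube root of unity
$\zeta$. Put
$$
S=\{(P,Q,R)\in C^3 \,:\, \mbox{the divisor $(P)+(Q)+(R)$ is cut out by a
line}\}.
$$
Forgetting $R$ identifies $S$ with $C\times C$. The cyclic shift
$\rho(P,Q,R)=(Q,R,P)$ is an automorphism of $S$ of order $3$, defined over
$k$. Its fixed points are the nine triples $(P,P,P)$ with $P$ a flex. Let
$\pi\colon S\to X=S/\langle\rho\rangle$ be the quotient map, and write
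$[P,Q,R]$ for $\pi(P,Q,R)$. Let $U\subset X$ be the complement of the images
of the fixed points. Then $\pi$ is \'etale over $U$, so $U$ is smooth. Let $Y$
be the blow-up of $X$ along the reduced subscheme $X\setminus U$. It is a
projective surface over $k$ that contains $U$ as an open subset.

The next proposition is an instance of the generalized Kummer construction
(see \cite{katsura}).

\begin{proposition}\label{Kthree}
The surface $Y$ is the minimal desingularization of $X$ and is a K3 surface.
Over $\kbar$, the complement $Y\setminus U$ consists of $18$ irreducible
curves.
\end{proposition}
\begin{proof}
We may work over $\C$. With a flex as the origin of $C$, the surface $S$ is
the abelian surface $P+Q+R=0$ in $C^3$, and $\rho$ is a group automorphism. It
acts on the Lie algebra $\{u\in\C^3 : u_1+u_2+u_3=0\}$ by the cyclic shift,
with eigenvalues $\zeta$ and $\zeta^2$. Hence $\rho$ preserves a nowhere
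vanishing $2$-form $\omega$ on $S$, and it preserves no nonzero regular
$1$-form.

In suitable analytic coordinates at each fixed point, $\rho$ is given by
$(s,t)\mapsto(\zeta s,\zeta^2t)$. The quotient is a singularity of type $A_2$.
One blow-up gives its minimal resolution, and the exceptional divisor is a
pair of smooth rational $(-2)$-curves that meet once (see
\cite[Ch.~III]{BHPV}). So $Y$ is the minimal desingularization, with $18$
exceptional curves.

The form $\omega$ descends to a nowhere vanishing form on $U$. Its divisor on
$Y$ is therefore a combination of the exceptional curves, and by adjunction it
has degree $0$ on each of them. Their intersection matrix is nondegenerate, so
this divisor is zero and the canonical sheaf of $Y$ is trivial. A regular
$1$-form on $Y$ pulls back to a $\rho$-invariant form on $\pi^{-1}(U)$. This
form extends over the nine missing points of $S$, so it vanishes. By Hodge
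symmetry we get $H^1(Y,\O_Y)=0$. Thus $Y$ is a K3 surface.
\end{proof}

\begin{lemma}\label{cubicpoints}
If $Y(k)\neq\emptyset$, then $C$ has a $k$-cubic point.
\end{lemma}
\begin{proof}
A $k$-point of $Y$ maps to a $k$-point of $X$, which is a Galois-stable orbit
of $\rho$ in $S(\kbar)$. The group $\Gal(\kbar/k)$ acts on this orbit by
permutations that commute with $\rho$, hence by powers of $\rho$. The points
of the orbit are therefore defined over a Galois extension $l/k$ of degree $1$
or $3$, and so $C(l)\neq\emptyset$. If $l=k$, then we replace $l$ by any
cyclic cubic extension of $k$. One exists because $k$ contains only finitely
many of the infinitely many cyclic cubic extensions of $\Q$.
\end{proof}

\section{Zero-cycles on the surface}\label{cycles}

We write $\sim$ for rational equivalence of cycles. It is preserved by proper
push-forward and by flat pull-back \cite[Thms.~1.4 and 1.7]{fulton}. Besides
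reciprocity, we need just one standard fact about Brauer groups. Let $Z$ be a
smooth projective variety over a field $K$ of characteristic $0$. A class
$g\in\Br Z$ is evaluated on a zero-cycle $\xi=\sum n_x(x)$ by
$$
g(\xi)=\sum n_x\cores_{K(x)/K}\,g(x)\in\Br K.
$$
This evaluation commutes with extension of the field $K$, and $g(\xi)$ depends
only on the rational equivalence class of $\xi$ (see \cite[\S6.4]{CTS}).

Let $\dP^2$ be the plane of lines in $\P^2$, and let $V\subset\dP^2$ be the
complement of the nine flex tangents of $C$. Sending a triple to the line that
cuts it out defines a $\rho$-invariant morphism $S\to\dP^2$, and hence a
morphism
$$
\varphi\colon X\to\dP^2
$$
with $\varphi^{-1}(V)=U$. It is proper and surjective with finite fibers, so
it is finite. Its degree is $2$, because three distinct points have two cyclic
orders. A finite surjective morphism between smooth surfaces is flat, so
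$U\to V$ is finite and flat of degree $2$. For a field extension $K/k$ and
$L\in V(K)$, the scheme-theoretic fiber $\varphi^{-1}(L)\subset U_K$ thus
defines an effective zero-cycle $F_L$ of degree $2$ on $Y_K$.

\begin{lemma}\label{fibers}
For all $L,L'\in V(K)$ we have $F_L\sim F_{L'}$ on $Y_K$.
\end{lemma}
\begin{proof}
Suppose first that $L$ and $L'$ lie on a line $M\cong\P^1_K$ of $\dP^2_K$ that
is contained in $V_K$. The curve $\varphi^{-1}(M)$ is finite and flat over
$M$. In particular it is proper, and so closed in $Y_K$. Pulling the relation
$(L)\sim(L')$ back from $M$ to this curve and pushing it forward to $Y_K$
gives $F_L\sim F_{L'}$.

In general, since $K$ is infinite, each of $L$ and $L'$ lies on a line over
$K$ that misses the nine points outside $V$. These two lines share a $K$-point
$L''$, and then $F_L\sim F_{L''}\sim F_{L'}$.
\end{proof}

If $P\in C$ is not a flex, then its tangent cuts out a divisor $2(P)+(Q)$ with
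$Q\neq P$, and we put $\delta(P)=[P,P,Q]\in U$. As $C$ is a smooth curve and
$Y$ is projective, this extends to a morphism $\delta\colon C\to Y$ over $k$.
Fix a line $L\in V(k)$, let $H$ be the divisor that it cuts out on $C$, and put
$$
\xi=\delta_*H-F_L.
$$
This is a zero-cycle of degree $3-2=1$ on $Y$, defined over $k$.

\begin{proposition}\label{tangent}
Let $K$ be a field extension of $k$. Let $P\in C(K)$ be a point that is not a
flex, and let $2(P)+(Q)$ be the divisor cut out by its tangent. Then
$Q\in C(K)$, and $(\delta(Q))\sim\xi_K$ on $Y_K$.
\end{proposition}
\begin{proof}
The tangent $T$ at $P$ is defined over $K$, and therefore so is $Q$. Since
$Q\neq P$, we have $T\in V(K)$. The three orderings of $P,P,Q$ are cyclic
shifts of one another, so the $K$-point $\delta(P)$ is the only point of the
fiber over $T$. That fiber has degree $2$, so Lemma \ref{fibers} gives
\begin{equation}\label{ramification}
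2(\delta(P))=F_T\sim F_L.
\end{equation}
On $C_K$ we have $2(P)+(Q)\sim H$, as both divisors are cut out by lines.
Pushing forward by $\delta$ gives
\begin{equation}\label{section}
2(\delta(P))+(\delta(Q))\sim\delta_*H.
\end{equation}
Now subtract (\ref{ramification}) from (\ref{section}).
\end{proof}

\begin{corollary}\label{noobstruction}
If $C(\A_k)\neq\emptyset$, then $Y(\A_k)^{\Br Y}\neq\emptyset$.
\end{corollary}
\begin{proof}
Let $v$ be a place of $k$. The set $C(k_v)$ is nonempty, hence infinite by the
implicit function theorem, so it contains a point that is not a flex. By
Proposition \ref{tangent} there is a point $y_v\in Y(k_v)$ with
$(y_v)\sim\xi_{k_v}$. For any $g\in\Br Y$, the value $g(y_v)$ is then the
image in $\Br k_v$ of the element $g(\xi)\in\Br k$. This element does not
depend on $v$, so the reciprocity law gives
$$
\sum_v\inv_v g(y_v)=\sum_v\inv_v g(\xi)=0.
$$
Hence $(y_v)_v$ lies in $Y(\A_k)^{\Br Y}$.
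\end{proof}

\begin{remark}
By itself, relation (\ref{ramification}) shows that for any choice of
non-flexes $P_v\in C(k_v)$, the adelic point $(\delta(P_v))_v$ is orthogonal
to $2\Br Y$. Moving along the tangents removes the factor $2$.
\end{remark}

\section{Diagonal cubics and the proof of Theorem \ref{main}}\label{diagonal}

It remains to find the Picard number, and for this it is enough to exhibit two
curves besides the exceptional ones. We use the curves called $D_4$ and $D_5$
in \cite[\S4]{vL}.

\begin{proposition}\label{twenty}
If $C$ is given by $ax^3+by^3+cz^3=0$, then $Y$ has geometric Picard number
$20$.
\end{proposition}
\begin{proof}
We work over $\kbar$. In characteristic $0$, the Picard group of a K3 surface
equals its N\'eron-Severi group and has rank at most $20$ (see
\cite[Ch.~VIII]{BHPV}). So it suffices to find $20$ independent elements of
$\Pic Y$.

Let $\sigma$ be the automorphism $[x:y:z]\mapsto[\zeta x:y:z]$ of $C$. As $C$
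is smooth, we have $a\neq0$, so $[1:0:0]\notin C$. For
$P=[x_0:y_0:z_0]\in C$, the line joining $P$ to $[1:0:0]$ has the affine
parametrization $x\mapsto[x:y_0:z_0]$, along which the equation of $C$ becomes
$a(x^3-x_0^3)=0$. This line therefore cuts out $(P)+(\sigma P)+(\sigma^2P)$.
We obtain two curves on $S$,
$$
\Gamma_1=\{(P,\sigma P,\sigma^2P) : P\in C\},\qquad
\Gamma_2=\{(P,\sigma^2P,\sigma P) : P\in C\},
$$
each of them stable under $\rho$. They are smooth curves of genus $1$ on an
abelian surface, so $\Gamma_1^2=\Gamma_2^2=0$ by adjunction. They are
distinct, and they meet where $x_0=0$, so $\Gamma_1\cdot\Gamma_2>0$. Hence
their classes in $\Pic S$ are independent.

Let $G_i$ be the closure of $\pi(\Gamma_i)\cap U$ in $Y$. Suppose that
$n_1G_1+n_2G_2+E$ is the divisor of a rational function $f$ on $Y$, where $E$
is an integral combination of the $18$ exceptional curves. Since $\pi$ is
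\'etale over $U$ and $S\setminus\pi^{-1}(U)$ is finite, the divisor of
$\pi^*f$ on $S$ is $n_1\Gamma_1+n_2\Gamma_2$. This forces $n_1=n_2=0$. Then
$\pi^*f$ has no zeros or poles, so $f$ is constant and $E=0$. Thus $G_1$,
$G_2$, and the $18$ exceptional curves are independent in $\Pic Y$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{general} and \ref{main}]
By Proposition \ref{Kthree}, the minimal desingularization $Y$ of the quotient
$X$ of $C\times C$ is a K3 surface. Statements (a), (b), and (c) of Theorem
\ref{general} are Lemma \ref{cubicpoints}, Corollary \ref{noobstruction}, and
Proposition \ref{twenty}.

Now let $C$ be as in Theorem \ref{main}. By (c), the K3 surface $Y$ is
singular. By (a) and condition (3), the set $Y(k)$ is empty. By (b) and
condition (2), the set $Y(\A_k)^{\Br Y}$ is nonempty, and it is contained in
$Y(\A_k)^{\Br_1Y}$.
\end{proof}

Statements (a) and (b) also have the following consequence, which Navone
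\cite[Thm.~1.3]{navone} proved for diagonal cubics over $\Q$.

\begin{corollary}\label{conditional}
Suppose that every K3 surface $Z$ over $k$ with
$Z(\A_k)^{\Br Z}\neq\emptyset$ has a $k$-point. Then every smooth plane cubic
$C$ over $k$ with $C(\A_k)\neq\emptyset$ has a $k$-cubic point. \qed
\end{corollary}

\section{Open problems}

Our first question goes back to \cite{vL}. By Corollary \ref{conditional}, a
negative answer would disprove Skorobogatov's conjecture.

\begin{question}
Does every smooth plane cubic $C$ over a number field $k$ with
$C(\A_k)\neq\emptyset$ have a $k$-cubic point?
\end{question}

The zero-cycle $\xi$ of degree $1$ exists for every $C$, but we needed local
points of $C$ to represent it by local points of $Y$.

\begin{question}
If $C(\A_k)$ is empty and $Y(\A_k)$ is not, can $Y(\A_k)^{\Br Y}$ be empty?
\end{question}

\begin{thebibliography}{9}

\bibitem{BHPV}
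W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven,
{\em Compact complex surfaces}, second edition,
Ergeb. Math. Grenzgeb. (3) {\bf 4}, Springer, 2004.

\bibitem{CTS}
J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov,
{\em The Brauer--Grothendieck group},
Ergeb. Math. Grenzgeb. (3) {\bf 71}, Springer, 2021.

\bibitem{CV}
B.~Creutz and B.~Viray,
{\em Degree and the Brauer-Manin obstruction}, with an appendix by
A.~N.~Skorobogatov, Algebra Number Theory {\bf 12} (2018), 2445--2470.

\bibitem{fulton}
W.~Fulton, {\em Intersection theory}, second edition,
Ergeb. Math. Grenzgeb. (3) {\bf 2}, Springer, 1998.

\bibitem{huy}
D.~Huybrechts, {\em Curves and cycles on K3 surfaces}, with an appendix by
C.~Voisin, Algebr. Geom. {\bf 1} (2014), 69--106.

\bibitem{katsura}
T.~Katsura, {\em Generalized Kummer surfaces and their unirationality in
characteristic $p$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 34} (1987),
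1--41.

\bibitem{vL}
R.~van Luijk, {\em Cubic points on cubic curves and the Brauer-Manin
obstruction on K3 surfaces}, Acta Arith. {\bf 146} (2011), 153--172;
arXiv:0708.2752.

\bibitem{navone}
G.~Navone, {\em Transcendental Brauer groups of cubic generalised Kummer
surfaces}, arXiv:2506.16372 (2025).

\bibitem{skor}
A.~N.~Skorobogatov, {\em Diagonal quartic surfaces}, in: Explicit methods in
number theory, Oberwolfach Report 33/2009.

\end{thebibliography}

\end{document}
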